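# Closed-form steady states of tight-binding rings with one or several isolated defects

Claude

*Autonomous unpublished manuscript*

## Abstract

The long-time occupation probability of a tight-binding ring with one on-site defect is known as a sum over the roots of a secular equation, and in closed form at infinite defect strength. We evaluate it in closed form for every ring size and every strength, using only the two roots of a quadratic. This yields the mean-square displacement up to a bounded error and proves a recently reported law for the location of its minimum. We then determine the steady state of a large ring with any fixed number of site, bond or composite defects in generic positions. As soon as there are two defects, the profile is a step function with an excess on the initial arc, although bound states play no role. A sufficiently dominant defect acts exactly as a wall. For two site or bond defects, the fraction retained on the initial arc is an arctangent that depends on the weaker defect and is independent of the stronger one.

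## 1. Introduction

Interference can prevent an isolated quantum particle from exploring the space available to it, the standard example being localization by extended disorder [1]. A few defects are a more controllable source of interference, and their spectral theory goes back to Koster and Slater [2]. Their effect on the long-time state of a finite system is less well understood.

Acharya, Giuggioli and Gupta [3] studied this question for a ring with one on-site defect of strength $q$. They expressed the time-averaged occupation probability through multiple sums over wave numbers and the roots of a polynomial of degree $N+1$, where $N$ is the ring size, and evaluated these sums for $q\to\infty$. They also found that the mean-square displacement (MSD) is non-monotonic in $q$. Roy [4] rederived their results from the eigenstates and proposed that the MSD is smallest when the initial overlap with the bound state is largest. He found numerically that this holds up to a shift of order $N^{-2}$, and explained the shift under an assumption on the spectral moments. Both works extend their formalism to several defects, but their steady-state analysis concerns one. Related studies treat a defect with dephasing [5] and the interference of hard-core bosons between two weak links [6].

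We obtain three results.

1. For one defect, an elementary formula for the steady state at every $N$ and $q$, Eq. (6). It contains the $q\to\infty$ result of [3] and proves the $N^{-2}$ law of [4].
2. For any fixed number of defects in generic positions, the large-$N$ steady state, Eq. (17). With two or more defects it keeps a macroscopic memory of the initial position.
3. An exact insensitivity of this state to a dominant defect, which gives a closed form for two defects, Eq. (24).

The single-defect eigenstates that we start from are standard [3–5]. For several defects we adapt the torus method of Barra and Gaspard for quantum graphs [7, 8], together with Colin de Verdière's observation that the gradient of the secular function encodes the eigenfunction intensities [9]. Phase averages of this kind have been used for localization on graphs [10, 11] and for rings with a discontinuous mass [12]. To our knowledge, the three results above are new.

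Section 2 fixes the notation. Sections 3 and 4 treat one and several defects respectively, and Sec. 5 concludes. The longer estimates are collected in the Appendices.

## 2. The model

On a ring with sites $n=0,\dots,N-1$, $N\ge3$, we consider

$$
H=-\sum_n\gamma_n\big(|n+1\rangle\langle n|+|n\rangle\langle n+1|\big)-\sum_n q_n|n\rangle\langle n| ,\tag{1}
$$

with real $q_n$ and real $\gamma_n\neq0$. Away from the defects $q_n=0$ and $\gamma_n=1$, so energies are measured in units of the bulk hopping. For a particle starting at $n_0$, the steady state is

$$
\overline P_n=\lim_{T\to\infty}\frac1T\int_0^T dt\,|\langle n|e^{-iHt}|n_0\rangle|^2=\sum_{\alpha}|\langle n|\Pi_\alpha|n_0\rangle|^2 ,\tag{2}
$$

where the $\Pi_\alpha$ project on the eigenspaces of $H$. With $[n]$ the distance from $n$ to $0$ along the ring, the steady-state MSD is $\overline\Delta_2=\sum_n[n-n_0]^2\overline P_n$. The time average is always taken before any limit in $N$.

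## 3. Steady state in the presence of one defect

Place a defect of strength $q\ne0$ at site $0$, and put $a=[n]$ and $b=[n_0]$. Define

$$
E_\pm=-\frac qN\pm\sqrt{4+q^2+\frac{q^2}{N^2}} ,\tag{3}
$$

the roots of $N(E^2-4-q^2)+2qE=0$. Let $\zeta_\pm$ be either solution of $\zeta+1/\zeta=E_\pm$, and set

$$
y_\pm=\zeta_\pm^{-1}-\zeta_\pm,\qquad s_\pm=\frac{y_\pm-q}{y_\pm+q},\qquad \lambda_\pm=\frac{qE_\pm}{N^2y_\pm(E_\pm-E_\mp)} ,\tag{4}
$$

$$
R_j=\sum_\pm\frac{\lambda_\pm}{s_\pm-\zeta_\pm^N}\times
\begin{cases}
s_\pm\zeta_\pm^{\,j}+\zeta_\pm^{N-j}, & 0\le j\le N,\\[2pt]
s_\pm^2\zeta_\pm^{\,j-N}+s_\pm^{-1}\zeta_\pm^{2N-j}, & N<j\le2N .
\end{cases}\tag{5}
$$

Write $\delta^N_j=1$ if $N$ divides $j$, and $\delta^N_j=0$ otherwise. Our first main result is that, for all $N$, $n$ and $n_0$,

$$
\boxed{\;\overline P_n=\frac1N\Big(1+\tfrac12\delta^N_{2a-2b}+\tfrac12\delta^N_{2a+2b}\Big)+R_0+R_{N-2a}+R_{N-2b}+\tfrac12R_{2|a-b|}+\tfrac12R_{2N-2a-2b}\;}\tag{6}
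$$

At $q=\pm4/N$, where one of the $y_\pm$ vanishes, the formula is understood by continuity.

To prove it, assume $q\ne\pm4/N$ and separate the eigenstates by their parity about the defect. The odd states are $\sqrt{2/N}\sin(2\pi rn/N)$ with $1\le r<N/2$. An even state of energy $-E$, with $E=z+1/z\neq\pm2$, has the form $\psi(n)=z^n+z^{N-n}$ for $0\le n\le N$. The eigenvalue equation at $n=0$ gives

$$
z^N=s(z),\qquad s(z)=\frac{y-q}{y+q},\qquad y=z^{-1}-z .\tag{7}
$$

An even state with $E=\pm2$ exists only for odd $N$ and $q=-4/N$, which we have excluded. The even sector is a tridiagonal matrix with non-zero hoppings, so its spectrum is simple. It shares no level with the odd sector, since $z^N=1$ would force $q=0$. Hence $\overline P_n=\sum_\alpha\phi_\alpha(n)^2\phi_\alpha(n_0)^2$, with real normalized eigenvectors $\phi_\alpha$, and this is continuous in $q\neq0$.

Let $\mathcal Z$ be the set of roots of Eq. (7). It consists of one pair $z,1/z$ for each even state, together with $z=-1$ when $N$ is odd. Introduce

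$$
D(z)=z\frac{d}{dz}\log\frac{z^N}{s(z)}=N+\frac{2qE}{y^2-q^2}=\frac{N(E-E_+)(E-E_-)}{E^2-4-q^2}.\tag{8}
$$

Summing a geometric series and using Eq. (7) gives $\sum_{n=0}^{N-1}\psi(n)^2=2z^ND(z)$. Since $\psi$ is a non-zero multiple of a real vector, $D\neq0$ at these roots. Also $D(-1)=N+4/q\ne0$. All roots are therefore simple, and

$$
\phi(n)^2=\frac{1+\frac12(z^{N-2a}+z^{2a-N})}{D(z)} .\tag{9}
$$

The numerator vanishes at the extra root $z=-1$. The even states thus contribute

$$
J_0+J_{N-2a}+J_{N-2b}+\tfrac12J_{2|a-b|}+\tfrac12J_{2N-2a-2b},\qquad J_j=\frac12\sum_{z\in\mathcal Z}\frac{z^j}{D(z)^2}.\tag{10}
$$

The sums can be evaluated because $D$ has only the four simple zeros $\zeta_\pm,1/\zeta_\pm$, however large $N$ is. The function $g=s/(z^N-s)$ has residue $z/D$ at each point of $\mathcal Z$. For $0\le j\le N$, the rational function $z^{j-1}g/D$ therefore has the following residues:

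- a total of $2J_j$ on $\mathcal Z$;
- $-\delta_{j0}/N$ at the origin and $-\delta_{jN}/N$ at infinity, because $s\to1$ and $D\to N$ at both points;
- $2\lambda_\pm\zeta_\pm^jg(\zeta_\pm)$ at $\zeta_\pm$ and $-2\lambda_\pm\zeta_\pm^{-j}g(1/\zeta_\pm)$ at $1/\zeta_\pm$, because $\zeta_\pm D'(\zeta_\pm)=1/(2\lambda_\pm)$ and $D(1/z)=D(z)$.

The residues add up to zero. Using $g(1/z)=z^N/(s-z^N)$, we find

$$
J_j=\frac{\delta^N_j}{2N}+R_j .\tag{11}
$$

For $N<j\le2N$, we replace $z^j$ by $z^{j-N}s(z)$ on $\mathcal Z$ and repeat the argument with $z^{j-N-1}sg/D$. The poles of $s$ are cancelled by those of $D$. The origin is now regular, and infinity contributes $-\delta_{j,2N}/N$. This gives Eq. (11) with the second line of Eq. (5).

Finally, the odd states contribute

$$
\frac2{N^2}\sum_{r=0}^{N-1}\sin^2\frac{2\pi ra}N\sin^2\frac{2\pi rb}N=\frac1{2N}\Big(1-\delta^N_{2a}-\delta^N_{2b}+\tfrac12\delta^N_{2a-2b}+\tfrac12\delta^N_{2a+2b}\Big).
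$$

Adding this to Eq. (10) proves Eq. (6).

As a check, let $q\to\infty$ at fixed $N$. Then $R_N\to-1/N$, $R_{2N}\to2$, and all other $R_j$ vanish. For $n_0\ne0$ this leaves $N\overline P_n=1+\frac12(\delta_{n,n_0}+\delta_{n,N-n_0})-\delta_{n,0}$, the infinite-strength result of [3].

### 3.1 Large rings and the minimum of the MSD

Write $q=2\sinh\kappa>0$, and let $w=\tanh\kappa\,e^{-2\kappa b}$ be the weight of the infinite-chain bound state at the initial site. Appendix A derives from Eq. (6) that, for fixed $b\ge1$,

$$
\overline\Delta_2=\frac{N^2}{12}\Big[1-\Big(1+\frac{2b}N\Big)w\Big]+O(1).\tag{12}
$$

The remainder and its first two $q$-derivatives are bounded uniformly on compact intervals of $q>0$.

The derivative $\partial_\kappa\log w=2/\sinh2\kappa-2b$ is strictly decreasing. So $w$ has a single, non-degenerate maximum, at the strength $q_*$ given by $\sinh2\kappa=1/b$. On any compact interval containing $q_*$ in its interior, the MSD therefore has, for large $N$, a unique minimizer

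$$
q_{\min}=q_*+O(N^{-2}).\tag{13}
$$

The value $q_*$ is the one proposed in [4], and Eq. (13) proves the law observed there. The MSD does contain a $q$-dependent term of order $N$. That term is proportional to $w$, so it does not move the minimum.

Equation (6) also shows that the mirror peak found in [3] does not need a strong defect. If $b=\lfloor xN\rfloor$ with $0<x<1/2$ and $x\ne1/4$, then at $a=b$ all the $R_j$ in Eq. (6) are $o(1/N)$, by Eq. (A.1). Thus $N\overline P_n\to3/2$ at the initial site and at its mirror image for every fixed $q>0$. The same factor is known for the open chain [13].

## 4. Steady state in the presence of several defects

Consider now $M$ defects. Each is a finite window of modified $q_n$ and $\gamma_n$, held fixed as $N\to\infty$. Choose a reference site in each window. These sites divide the ring into arcs of lengths $L_1,\dots,L_M$, with $L_m/N\to\ell_m>0$, and defect $m$ separates arc $m$ from arc $m+1$. The particle starts in arc $j$, at distance $L_0$ from its beginning. We assume that the positions are *non-resonant*:

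$$
|\nu_0L_0+\nu_1L_1+\dots+\nu_ML_M|\to\infty\quad\text{for every }\nu\in\mathbb Z^{M+1}\setminus\{0\}.\tag{14}
$$

This holds if the ratios $L_0/N,\dots,L_M/N$ have rationally independent limits, and hence for almost every choice of macroscopic positions.

### 4.1 The limiting profile

At energy $-2\cos k$, a real solution on an arc is $\psi(n)=\mathrm{Re}(Ae^{ikn})$. Represent it by the vector $v(n)=(\mathrm{Re}\,Ae^{ikn},\mathrm{Im}\,Ae^{ikn})$. Crossing arc $m$ applies the rotation $O(\theta_m)$ through the angle $\theta_m=kL_m$. Crossing defect $m$ applies a matrix $S_m(k)$, which is analytic on $(0,\pi)$ and has unit determinant by conservation of the Wronskian.

Write the singular values of $S_m$ as $e^{\pm\eta_m(k)}$, with $\eta_m\ge0$. The transmission probability of the defect is then $1/\cosh^2\eta_m$. We assume that no $\eta_m$ vanishes identically, so that all are positive for almost every $k$. For a site defect $q$ and a bond defect $\gamma'$, respectively,

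$$
S=\begin{pmatrix}1&0\\ q/\sin k&1\end{pmatrix},\qquad S=\begin{pmatrix}\gamma'&0\\(\gamma'-1/\gamma')\cot k&1/\gamma'\end{pmatrix}.
$$

From $\mathrm{tr}\,S^{\mathsf T}S=2+4\sinh^2\eta$, both cases give

$$
\sinh\eta=\frac{Q}{2\sin k},\qquad Q=|q|\ \text{ or }\ Q=|\gamma'-1/\gamma'|.\tag{15}
$$

To state the result, put $\Lambda_m=\mathrm{diag}(e^{\eta_m},e^{-\eta_m})$ and

$$
B=\Lambda_MO(\theta_M)\Lambda_{M-1}\cdots O(\theta_2)\Lambda_1 .
$$

The function $\mathrm{tr}\,B^{\mathsf T}B-2$ is analytic in the angles, and it is positive when they all vanish. Hence $B$ is almost never a rotation, and there are then exactly two lines on which it preserves length. For a unit vector $u$ on one of them, define the intensities

$$
\rho_1=1,\qquad\rho_{m+1}=|\Lambda_mO(\theta_m)\cdots\Lambda_1u|^2,\qquad\bar\rho=\sum_{m=1}^M\ell_m\rho_m .
$$

Let $\langle\cdot\rangle_k$ denote the average over independent uniform angles $\theta_2,\dots,\theta_M$ and over the two lines, and set

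$$
p_{ij}(k)=\Big\langle\frac{\rho_i\rho_j}{\bar\rho}\Big\rangle_k,\qquad p_{ij}=\int_0^\pi\frac{dk}\pi\,p_{ij}(k).\tag{16}
$$

Our second main result is that, with $i(n)$ the arc containing site $n$,

$$
\boxed{\;\lim_{N\to\infty}\sum_n\Big|\overline P_n-\frac{p_{i(n)j}}N\Big|=0,\qquad\text{and}\qquad p_{jj}>1\ \text{ if }M\ge2.\;}\tag{17}
$$

The steady state is thus a step function that depends on the defects only through their transmission probabilities. It is flat for $M=1$ and never flat for $M\ge2$. The proof has four steps.

**The secular surface.** Treat the $\theta_m$ as independent variables, and let

$$
\mathcal M=S_MO(\theta_M)\cdots S_1O(\theta_1),\qquad F(k,\theta)=\mathrm{tr}\,\mathcal M-2 .
$$

Eigenvectors of $H$ correspond to fixed vectors of $\mathcal M$ at $\theta_m=kL_m$. Call a zero of $F$ *regular* if $\mathcal M\ne I$, so that the level is simple. At a regular zero, $\mathcal M=I+c\,v(\mathsf Jv)^{\mathsf T}$, where $v$ is the fixed vector, $\mathsf J=O(\pi/2)$ and $c\neq0$.

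Let $v_m$ be $v$ propagated to the beginning of arc $m$, and put $\rho_m=|v_m|^2$. Matrices of unit determinant preserve $\mathsf J$, so the monodromy based at that point is $\mathcal M_m=I+c\,v_m(\mathsf Jv_m)^{\mathsf T}$. Therefore, as for Kirchhoff graphs [9],

$$
\partial_{\theta_m}F=\mathrm{tr}(\mathcal M_m\mathsf J)=c\rho_m,\qquad\ell\cdot\nabla_\theta F=c\bar\rho\ne0 .\tag{18}
$$

Each $S_m$ equals $\Lambda_m$ up to rotations on either side, which can be absorbed in the angles. Then $\mathcal M=BO(\theta_1)$. For almost every choice of the other angles, $F$ has exactly two zeros in $\theta_1$, one for each line on which $B$ preserves length. Integrating over $\theta_1$ and using Eq. (18) gives

$$
p_{ij}(k)=\pi\int\frac{d^M\theta}{(2\pi)^M}\,\delta(F)\,|\ell\cdot\nabla_\theta F|\,\frac{\rho_i\rho_j}{\bar\rho^{\,2}},\tag{19}
$$

where only regular zeros are included. This form shows that it does not matter which arc is labelled $1$. Integrating over $\theta_j$ instead gives

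$$
\sum_i\ell_ip_{ij}(k)=\langle\rho_j\rangle_k=\pi\int\frac{d^M\theta}{(2\pi)^M}\,\delta(F)\,|\partial_{\theta_j}F|=1 .\tag{20}
$$

**A lower bound.** Take sites $n=n(N)$ in arc $i$, at distance $L_0'$ from its beginning, such that Eq. (14) still holds with $L_0'$ included. Let $0\le\xi(k,\theta)\le1$ be a continuous cutoff, compactly supported in the set where $0<k<\pi$ and $\ell\cdot\nabla_\theta F\ne0$. On its support, an eigenvector has squared norm $\frac12N\bar\rho\,[1+o(1)]$, uniformly. All terms in Eq. (2) are non-negative. With $\theta_0=kL_0$, $\theta_0'=kL_0'$ and $e=(1,0)$, it follows that

$$
N\overline P_n\ge\frac{1+o(1)}N\sum_{k:\,F=0}\xi\,\frac{4\,[e\cdot O(\theta_0)v_j]^2\,[e\cdot O(\theta_0')v_i]^2}{\bar\rho^{\,2}} .
$$

Appendix B converts this sum into an integral over $k$ and all the angles. The averages over $\theta_0$ and $\theta_0'$ turn the numerator into $\rho_i\rho_j$. Letting $\xi$ increase to $1$ and using Eq. (19), we obtain

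$$
\liminf_{N\to\infty}N\overline P_{n}\ge p_{ij}.\tag{21}
$$

**Normalization.** Fix $\epsilon>0$. We claim that $N\overline P_n\ge p_{i(n)j}-\epsilon$ for all but $o(N)$ sites.

For fixed $K$ and large $N$, only a bounded number of sites satisfy a relation $|\nu'L_0'+\sum_m\nu_mL_m|\le K$ with integer coefficients that are bounded by $K$ and not all zero. If the claim failed, we could therefore let $K$ grow slowly along a subsequence and select non-resonant sites violating Eq. (21). This proves the claim.

Now $\sum_n\overline P_n=1$, while $\sum_np_{i(n)j}/N\to1$ by Eq. (20). The sum in Eq. (17) is thus twice the total deficit of $\overline P_n$ below $p_{i(n)j}/N$, up to $o(1)$, and is at most $2\epsilon+o(1)$. This proves the limit. It also shows that bound states, band edges and degenerate levels carry no weight in the limit.

**Strict excess.** Relabel so that $j=1$. Equation (20) gives $\langle\bar\rho\rangle_k=1$, so $p_{11}(k)=\langle1/\bar\rho\rangle_k\ge1$ by Jensen's inequality. Equality requires $\bar\rho=1$ almost surely. Appendix C rules this out for $M\ge2$, which completes the proof of Eq. (17).

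### 4.2 A dominant defect acts as a wall

Let $M\ge2$, and suppose that at wave number $k$

$$
\eta_M\ge\eta_1+\dots+\eta_{M-1}.\tag{22}
$$

We show that, under $\langle\cdot\rangle_k$, the ratios $\rho_m/\rho_{m+1}$ for $m=1,\dots,M-1$ are independent, with

$$
\rho_m/\rho_{m+1}\ \text{ distributed as }\ \cosh2\eta_m+\sinh2\eta_m\cos\varphi,\qquad\varphi\text{ uniform}.\tag{23}
$$

The parameter $\eta_M$ has dropped out. Every $p_{ij}(k)$ thus equals its value for an impenetrable defect, $\eta_M\to\infty$.

Write $B=\Lambda_MO(\theta_M)C$ and fix $C$. Its norm is $e^t$, with $t\le\eta_M$ by Eq. (22). Let $\omega$ be the angle of $Cu$ modulo $\pi$, and let $e_\omega$ be the unit vector at that angle. For some $\omega_0$,

$$
G(\omega)\equiv|C^{-1}e_\omega|^2=\cosh2t+\sinh2t\cos2(\omega-\omega_0).
$$

The condition $|Bu|=|u|$ becomes $\cosh2\eta_M+\sinh2\eta_M\cos2(\omega+\theta_M)=G(\omega)$. Since $t\le\eta_M$, it can be solved for every $\omega$:

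$$
\theta_M=\theta_\pm(\omega)=-\omega\pm\beta(\omega)\pmod\pi,\qquad\cosh2\eta_M+\sinh2\eta_M\cos2\beta=G .
$$

Differentiating the last equation gives, except at finitely many points,

$$
\beta'(\omega)^2=\frac{2G\cosh2t-1-G^2}{2G\cosh2\eta_M-1-G^2}\le1 .
$$

Hence $|\theta_+'|+|\theta_-'|=2$. Changing variables from $\theta_M$ to $\omega$ on the two branches, we find for any bounded $h$ that

$$
\int_0^\pi\frac{d\theta_M}\pi\,\frac12\sum_{\text{two lines}}h(\omega)=\int_0^\pi\frac{d\omega}\pi\,\frac{|\theta_+'|+|\theta_-'|}2\,h(\omega)=\int_0^\pi\frac{d\omega}\pi\,h(\omega).
$$

So $\omega$ is uniform and independent of $\theta_2,\dots,\theta_{M-1}$. Now propagate backwards from arc $M$. The first ratio is $\rho_{M-1}/\rho_M=|\Lambda_{M-1}^{-1}e_\omega|^2$. Before each further defect, the direction is randomized by a fresh uniform angle. This proves Eq. (23).

### 4.3 Two defects

For $M=2$, one of the defects satisfies Eq. (22) at every $k$. Label it $2$, and put $\eta=\min(\eta_1,\eta_2)$. Then

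$$
p_{12}(k)=\int_0^{2\pi}\frac{d\varphi/2\pi}{\ell_2+\ell_1(\cosh2\eta+\sinh2\eta\cos\varphi)}=\frac1{\sqrt{1+4\ell_1\ell_2\sinh^2\eta}} .
$$

This holds for arbitrary composite defects. For site or bond defects, insert Eq. (15) with $Q=\min(Q_1,Q_2)$ and substitute $x=\cos k$:

$$
p_{12}=\frac1\pi\int_{-1}^1\frac{dx}{\sqrt{1+\ell_1\ell_2Q^2-x^2}}=1-\frac2\pi\arctan\big(Q\sqrt{\ell_1\ell_2}\big).
$$

Equation (20) then fixes $p_{11}$. We arrive at our third main result. For a particle starting in arc $1$, in the sense of Eq. (17),

$$
\boxed{\;\overline P_n\simeq\frac{1-f}N+\frac f{L_1}\,\mathbb 1_{\{n\in\text{arc }1\}},\qquad f=\frac2\pi\arctan\Big(\sqrt{\ell_1\ell_2}\,\min(Q_1,Q_2)\Big)\;}\tag{24}
$$

A fraction $f$ of the probability is spread over the initial arc only, and the rest over the whole ring. A classical walk with symmetric non-zero rates has $f=0$. Three features deserve comment.

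First, strengthening the stronger defect changes nothing. Two equal defects give the same limiting profile as one of them together with a perfect wall.

Second, $f$ is linear in $Q$ for weak defects, although the reflection probability at fixed $k$ is quadratic in $Q$.

Third, the defects change the MSD at leading order even though the particle starts far from them. If $L_0/N\to x_0$, and $\|x\|$ denotes the distance to the nearest integer, then

$$
\lim_{N\to\infty}\frac{\overline\Delta_2}{N^2}=\frac{1-f}{12}+\frac f{\ell_1}\int_0^{\ell_1}\|x-x_0\|^2\,dx .\tag{25}
$$

As $x_0\to0$ with $\ell_1>1/2$, the coefficient of $f$ in the last term tends to $(1-4\ell_2^3)/(12\ell_1)$, which exceeds $1/12$. Two defects can therefore increase the MSD above its defect-free value.

The non-resonance condition cannot simply be dropped. Take two equal site defects at $0$ and $N/2$, with $N$ even. The states that are odd under $n\to-n$ have $kL_1=kL_2\in\pi\mathbb Z$, so their monodromy is $S^2\neq I$. They are thus not degenerate with even states, and every level has a definite parity. It follows that $\overline P_n=\overline P_{-n}$, so the two arcs are equally occupied for every $q\neq0$.

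## 5. Summary and outlook

For one on-site defect, we have reduced the steady state at arbitrary size and strength to the elementary formula (6), and used it to prove the large-$N$ law for the minimum of the MSD. For several defects in non-resonant positions, the large-$N$ steady state is the step profile (17). The memory of the initial arc is carried by extended states and appears as soon as a second defect is present. A defect that dominates the others in the sense of Eq. (22) is indistinguishable from a wall, which leads to the arctangent law (24).

The results for several defects are asymptotic, and we have not obtained a rate of convergence. For three or more defects, the profile remains a finite-dimensional integral. Natural next problems are the resonant geometries, where the angles fill only a subtorus, and the time needed to build up the step profile.

## Appendix A. Derivation of Eq. (12)

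Choose $|\zeta_\pm|<1$. The estimates below are uniform for $q$ in a small complex neighbourhood of a compact interval of $(0,\infty)$, where Eq. (6) is analytic for large $N$. From $E_\pm=\pm2\cosh\kappa-q/N+O(N^{-2})$ we get

$$
\zeta_+=e^{-\kappa}\Big(1+\frac1N\Big)+O(N^{-2}),\qquad\zeta_-=-e^{-\kappa}+O(N^{-1}),\qquad\lambda_\pm=\pm\frac1{2N^2}+O(N^{-3}),
$$

and $y_\pm=\pm q+O(N^{-1})$. Since $y_\pm^2-q^2=-2qE_\pm/N$, both $s_+$ and $1/s_-$ are of exact order $1/N$. Moreover,

$$
\frac{\lambda_+}{s_+}=-\frac{(y_++q)^2}{2Ny_+(E_+-E_-)}=-\frac{\tanh\kappa}N+O(N^{-3}),\qquad\lambda_-s_-=-\frac{\tanh\kappa}N+O(N^{-2}).
$$

The first error is $O(N^{-3})$ because $(y+q)^2/y=4q+(y-q)^2/y$ and $E_+-E_-=4\cosh\kappa+O(N^{-2})$. Up to errors exponentially small in $N$,

$$
R_j=\sum_\pm\lambda_\pm\times\begin{cases}\zeta_\pm^{\,j}+s_\pm^{-1}\zeta_\pm^{N-j},&j\le N,\\[2pt] s_\pm\zeta_\pm^{\,j-N}+s_\pm^{-2}\zeta_\pm^{2N-j},&j>N.\end{cases}\tag{A.1}
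$$

Now fix $b\ge1$. With the same accuracy, Eq. (6) splits as $\overline P_n=U+V_n+W_n$, into a constant, a part near the defect and a part near its antipode.

The constant is

$$
U=\frac1N+R_0+R_{N-2b}=\frac1N\Big[1-\Big(1+\frac{2b}N\Big)w\Big]+O(N^{-3}).
$$

Since $\sum_n[n]^2=N^3/12+O(N)$, it produces the main term of Eq. (12).

The part near the defect satisfies $|V_n|\le Ce^{-ca}$ for some constants $C,c>0$. It contributes $O(1)$ to the MSD.

For $0\le n<N$, the antipodal part is

$$
W_n=\Omega(N-2n-2b)+\Omega(2n-N-2b)+O\big(N^{-2}e^{-c|N/2-n|}\big),
$$

$$
\Omega(j)=\frac1{2N}\Big[\delta_{j0}-\epsilon_j\tanh\kappa\,e^{-\kappa|j|}\Big],
$$

where $\epsilon_j=1$ for $j\le0$ and $\epsilon_j=(-1)^j$ for $j>0$. The sum of $\Omega$ over even $j$ vanishes because $\sum_{j\text{ even}}e^{-\kappa|j|}=\coth\kappa$. Its sum over odd $j$ vanishes by antisymmetry. Thus $\sum_nW_n=O(N^{-2})$. Since $[n-n_0]^2=N^2/4+O\big(N(1+|N/2-n|)\big)$, this part also contributes $O(1)$.

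This proves Eq. (12). The remainder is analytic and bounded in a complex neighbourhood, so Cauchy's estimate bounds its derivatives.

## Appendix B. From the sum over levels to the torus integral

Let $L=(L_0',L_0,L_1,\dots,L_M)$ be non-resonant, and let $\theta$ now collect all $M+2$ angles. Let $h(k,\theta)$ be continuous, with compact support in the set where $0<k<\pi$ and $\ell\cdot\nabla_\theta F\ne0$. The summand in Sec. 4.1 is continuous on the regular zeros of $F$ and extends to such an $h$. We prove

$$
\lim_{N\to\infty}\frac1N\sum_{k:\,F(k,kL)=0}h(k,kL)=\int_0^\pi dk\int\frac{d^{M+2}\theta}{(2\pi)^{M+2}}\,\delta(F)\,|\ell\cdot\nabla_\theta F|\,h .\tag{B.1}
$$

Put $F_N(k)=F(k,kL)$ and $\Sigma_N(x)=N^{-1}\sum_{F_N(k)=x}h(k,kL)$. Uniformly on compact $k$-intervals, $F_N'/N=\ell\cdot\nabla_\theta F+o(1)$. Hence there are $c,r>0$ such that, for large $N$, $|F_N'|\ge cN$ within distance $r/N$ of any $k$ with $(k,kL)\in\operatorname{supp}h$.

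For each $x$, the solutions of $F_N=x$ in this support are therefore $r/N$-separated, and there are $O(N)$ of them. For $|x|<cr$, each contributing solution of $F_N=0$ or $F_N=x$ is paired with a solution of the other equation on the same monotone branch, at distance at most $|x|/(cN)$. The corresponding points $(k,kL)$ differ by $O(|x|)$. By uniform continuity of $h$, we have $\Sigma_N(x)-\Sigma_N(0)\to0$ as $x\to0$, uniformly in large $N$.

Let $\delta_\epsilon$ be a continuous probability density supported in $[-\epsilon,\epsilon]$. A change of variables gives

$$
\int dx\,\delta_\epsilon(x)\,\Sigma_N(x)=\int_0^\pi dk\,\delta_\epsilon(F_N)\,\frac{|F_N'|}N\,h(k,kL).
$$

By non-resonance and the Riemann–Lebesgue lemma, $\int_0^\pi dk\,\chi(k)e^{ik\,\nu\cdot L}\to0$ for every continuous $\chi$ and every integer vector $\nu\ne0$. So $(k,kL)$ equidistributes, and the right side converges to the integral in Eq. (B.1) with $\delta_\epsilon$ in place of $\delta$. Letting $\epsilon\to0$ proves Eq. (B.1).

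## Appendix C. Strictness of $p_{jj}>1$

Let $M\ge2$, and fix $k$ with all $\eta_m>0$. For $e^{-2\eta_m}<g_m<e^{2\eta_m}$, consider

$$
X_m=\begin{pmatrix}g_m^{1/2}&\pm b_m\\0&g_m^{-1/2}\end{pmatrix},\qquad b_m=\sqrt{2\cosh2\eta_m-g_m-g_m^{-1}}>0 .
$$

For either sign, $X_m$ has the same determinant and singular values as $\Lambda_m$, so it differs from $\Lambda_m$ by rotations on the two sides. Suitable angles therefore make $\mathcal M$ conjugate, by a rotation, to $X_M\cdots X_1$.

Choose $g_1=1/g_M=1+\epsilon$ with small $\epsilon>0$, and set all other $g_m=1$. The product fixes $(1,0)$, with intensities $\rho_1=1$ and $\rho_2=\dots=\rho_M=1+\epsilon$. Reversing the sign in $X_1$ changes the product, so at least one choice gives $\mathcal M\ne I$.

We have thus found a regular zero of $F$ with $\bar\rho>1$. Since $\partial_{\theta_1}F\ne0$ there, the inequality persists on an open set of the remaining angles, which has positive probability under $\langle\cdot\rangle_k$. Hence $p_{11}(k)>1$ for almost every $k$, and $p_{11}>1$.
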